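\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{quest}{Question}

\newcommand{\Ai}{$\text{A}_{\infty}$}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ov}{\overline}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\BarA}{\operatorname{Bar}A}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\lead}{\operatorname{in}}
\newcommand{\cD}{\mathcal D}
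\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title{Bar resolutions and generalized Golod rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, from finite data, the minimal free resolution of every finitely generated module over a generalized Golod ring. It is the subcomplex of a bar resolution on which the coefficients of an explicit set of words vanish, and the description is valid precisely for these rings. This covers all rings of codepth at most three and Gorenstein rings of codepth four. Along a Golod homomorphism we locate the minimal resolution of every module inside Burke's \Ai-bar resolution, which is itself minimal only for Golod modules. We also show that a single Betti number detects Golodness, and that a general algorithm for finding our finite data would decide Skolem's problem on linear recurrences.
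\end{abstract}

\maketitle

\section{Introduction}
Let $(Q,\fn,k)$ be a Noetherian local ring, $\varphi\colon Q\to R=Q/I$ a surjection, and $M$ a finitely generated $R$-module. Iyengar \cite{Iye97} and Burke \cite{Bur15} turn $Q$-free resolutions $A$ of $R$ and $G$ of $M$, equipped with dg or \Ai-structures, into an $R$-free bar resolution $R\otimes\BarA\otimes G$ of $M$. Burke's main theorem says that, for minimal $A$ and $G$, this resolution is minimal exactly when $M$ is a Golod module. High syzygies over a Golod ring are Golod modules \cite{Les90}, so over such a ring all minimal resolutions come from finite data. Burke proposed Gorenstein rings of codimension three as the next case.

Beyond Golod rings, Eisenbud and Peeva described the minimal resolutions of high syzygies over complete intersections \cite{EP16}. Briggs, Cameron, Letz and Pollitz \cite{BCLP} extended Burke's construction to strictly Koszul homomorphisms, which include the Gorenstein quotients of codimension three. When $Q$ is regular and $I\subseteq\fn^2$, their resolution has generating series $P^Q_MP^R_k/P^Q_k$, so it is minimal only for the modules that Lescot calls inert. Rings of codepth three and class $\mathbf T$ fall outside their theory, and over these Nguyen and Veliche resolved the residue field \cite{NV}.

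In this paper we allow the bar resolution to be non-minimal, and write down equations for the minimal resolution inside it. This removes every hypothesis on the module. If $B$ is a complex of free modules with a basis, and $\cL$ is a subset of the basis, set
\[B_\cL=\{x\in B \mid \text{every element of $\cL$ has coefficient zero in $x$ and in $dx$}\}.\]
Suppose that $Q$ is regular, and take $A$ and $G$ to be a dg-algebra and a dg-module of finite rank. Adjoining to $R\otimes A$ the finitely many Tate variables of degree at most $n$ leads to a \emph{bar resolution of level $n$}; level one is Iyengar's resolution. Its basis consists of words whose letters are monomials in these variables.

\begin{introthm}\label{thmA}
Let $Q$ be regular, $I\subseteq\fn^2$ and $n\geq1$. For a finitely generated $R$-module $M$, let $B$ be its bar resolution of level $n$ and $\cL$ the set of words in Definition \ref{def_L}. Then $\cL$ is determined by three finite sets of monomials, and the following are equivalent:
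\begin{enumerate}
\item $R$ is generalized Golod of level at most $n$;
\item $B_\cL$ is the minimal free resolution of $M$, for every $M$;
\item $B_\cL$ is the minimal free resolution of $M$ when $M=k$.
\end{enumerate}
\end{introthm}

Generalized Golod rings were introduced by Avramov \cite{Avr94}. Those of level one are the Golod rings, and the image of a complete intersection under a Golod homomorphism has level at most two \cite[1.8]{Avr94}. Such homomorphisms are known to exist for many rings; see \cite[6.4]{AKM88} and \cite[5.1]{RS14}. We therefore obtain the following.

\begin{introcor}\label{cor1}
Let $R$ be a quotient of a regular local ring. The minimal free resolution of every finitely generated $R$-module has a finite description if $R$ is generalized Golod. In particular this holds if $R$
\begin{enumerate}
\item has codepth at most three, or is Gorenstein of codepth four;
\item is one link from a complete intersection, or is Gorenstein and two links from one;
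\item is compressed Artinian Gorenstein of socle degree $s$, with $2\leq s\neq3$.
\end{enumerate}
\end{introcor}

The data in a finite description are the structure constants of $A$ and $G$, the differentials of the variables, and the three sets of monomials. From them one writes down, for each $i$, a split surjective matrix whose kernel is the $i$th module of the minimal resolution. The differential is the restriction of the bar differential. This works from degree zero on, and no degree requires the computation of the earlier ones. Some condition on $R$ is unavoidable: such a description forces the Poincar\'e series to be rational, which fails in general \cite{Ani82}. For a Gorenstein ring of codimension three that is not a complete intersection, the only datum needed beyond $A$ and $G$ is one element of $\mathbb N\cup\{\infty\}$ for each basis element of $G$; see Example \ref{ex_gor}.

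Along a Golod homomorphism no variables are needed, and $Q$ can be arbitrary.

\begin{introthm}\label{thmB}
Assume that $\varphi$ is Golod, or merely that some non-zero $R$-module is $\varphi$-Golod. Let $M$ be any finitely generated $R$-module, and let $A$ and $G$ be minimal, with any \Ai-structures. Write $G=G'\oplus G''$ as a graded module, with
\[G''\otimes k=\ker\big(\Tor^Q(M,k)\to\Tor^R(M,k)\big).\]
Then the component
\[R\otimes\BarA\otimes G'\longrightarrow R\otimes\BarA\otimes G''\]
of the bar differential is split surjective, and its kernel is the minimal $R$-free resolution of $M$.
\end{introthm}

Burke's minimal resolution of a Golod module is the case $G''=0$. His numerical test for Golodness can also be sharpened.

\begin{introcor}\label{cor2}
If $Q$ is regular and the Golod bound for $M$ is attained in a single degree $i\geq\max\{\pd_QR+1,\pd_QM\}$, then $M$ is $\varphi$-Golod.
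\end{introcor}

Corollary \ref{cor1} asserts that finite data exist. Two of the three sets of monomials can always be computed by a terminating procedure. The third is found degree by degree, and one can certify that it is complete if the Poincar\'e series of $M$ is known (Proposition \ref{prop_eff}). We do not give an unconditional stopping rule, and the next result shows what one would entail.

\begin{introprop}\label{propC}
From a linear recurrence sequence of rational numbers one can construct an Artinian generalized Golod $\mathbb Q$-algebra, and a module over it whose Betti numbers all equal $2$ if and only if no term of the sequence is zero.
\end{introprop}

Deciding whether such a sequence has a zero is Skolem's problem \cite{OW12}, for which, as far as we know, no algorithm has been found.

The proof of Theorem \ref{thmA} has two parts. In Section \ref{sec_words} we show that a Golod condition yields a recursion for the leading words of the boundaries in $B\otimes k$, and that these words cut out the minimal resolution. In Section \ref{sec_tate} we show that the sets of letters in the recursion are closed under division, so that Dickson's lemma applies.

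Several ingredients are borrowed. Cancelling basis elements of a bar resolution is the idea behind algebraic Morse theory, which has produced regular languages for resolutions of the residue field over rings with suitable Gr\"obner bases \cite{HW,JW}. The derivations in Section \ref{sec_tate} are Gulliksen's; see \cite{GL69} and \cite[\S6.3]{Avr98}. Combining a Golod condition with a Noetherian ring of operators is the method by which Levin and Avramov proved rationality of Poincar\'e series \cite{Lev85,AKM88,Avr94}. Our contribution is the description of the resolutions themselves, and rationality comes out as a by-product.

\section{Conventions}
Throughout, $Q$, $R$, $\varphi$ and $M$ are as in the introduction, and $\fm$ is the maximal ideal of $R$. A line over a module or map denotes its reduction to $k$, so $\ov X=X\otimes k$. Complexes are homologically graded, zero in negative degrees, and finitely generated in each degree. We write $ZX$, $dX$ and $HX$ for cycles, boundaries and homology. We set $X_+=X_{\geq1}$, and $X[1]$ is the shift, with $X[1]_i=X_{i-1}$ and differential $-d$. Dg-algebras are strictly graded-commutative.

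If $X$ is a graded vector space, free module or set, then $X(t)$ is its generating series. The Poincar\'e series is $P^R_M(t)=\Tor^R(M,k)(t)$. A complex $X$ of vector spaces satisfies
\begin{equation}\label{eq_count}
X(t)=ZX(t)+t\,dX(t)=HX(t)+(1+t)\,dX(t).
\end{equation}
The \emph{Golod bound} is the coefficientwise inequality $P^R_M\preccurlyeq P^Q_M/(1-t(P^Q_R-1))$. The module $M$ is \emph{$\varphi$-Golod} if equality holds, and $\varphi$ is \emph{Golod} if $k$ is $\varphi$-Golod.

All bases and elements are homogeneous. In a graded vector space with a totally ordered basis, $\lead(x)$ is the largest basis element occurring in $x\neq0$. For a graded subspace $S$ we set $\lead(S)=\{\lead(x)\mid 0\neq x\in S\}$. By Gaussian elimination, coordinate projection maps $S$ isomorphically onto the span of $\lead(S)$. In particular, $\lead(S)(t)=S(t)$.

\section{Leading words in bar complexes}\label{sec_words}
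In this section we give a criterion for $B_\cL$ to be minimal, and then compute a set $\cL$ that satisfies it.

\begin{lem}\label{lem_pivot}
Let $B$ be a complex of free $R$-modules with a totally ordered basis, let $\cL=\lead(d\ov B)$, and let $\pi\colon B\to R\cL$ be the coordinate projection. Then
\[\psi=(\pi,\pi d)\colon B_i\longrightarrow(R\cL)_i\oplus(R\cL)_{i-1}\]
is split surjective for each $i$. Its kernel $B_\cL$ is a minimal complex of free modules, and $B_\cL\subseteq B$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Give the target the differential $(a,b)\mapsto(b,0)$. It is then acyclic, and $\psi$ is a morphism of complexes. The map $\ov\pi\colon d\ov B\to k\cL$ is bijective. Given $(a,b)$ over $k$, choose $x\in\ov B$ with $\ov\pi dx=b$, and then $x'$ with $\ov\pi dx'=a-\ov\pi x$. We get $\ov\psi(x+dx')=(a,b)$. By Nakayama's lemma $\psi$ is surjective, hence split in each degree.

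It follows that $B_\cL$ is free, that its inclusion is a quasi-isomorphism, and that $B_\cL\otimes k=\ker\ov\psi$. If $x\in\ker\ov\psi$, then $\ov\pi dx=0$, and so $dx=0$. Thus $B_\cL$ is minimal.
\end{proof}

By a \emph{bar complex} we mean a complex
\[B=C\otimes_RW,\qquad C=\bigoplus_{p\geq0}V^{\otimes p},\]
of one of the following two kinds. In both, $V$ and $W$ are complexes of free $R$-modules, and $V$ is zero in degrees below two.

\smallskip
(a) Let $A$ and $G$ be $Q$-free resolutions of $R$ and $M$, with $A_0=Q$, and set $V=R\otimes_QA_+[1]$ and $W=R\otimes_QG$. By \cite[3.6, 3.13]{Bur15}, there are \Ai-structures $(m_n)$ on $A$ and $(m_n^G)$ on $G$, and any such structures make $B=R\otimes\BarA\otimes G$ a free resolution of $M$. The differential of $C$ applies the maps $m_n$ to strings of consecutive factors. That of $B$ also applies the maps $m_n^G$ to final strings.

\smallskip
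(b) Let $E$ be a dg $R$-algebra with $E_0=R$ and $dE_1=0$, and $W$ a dg $E$-module, both free over $R$. Set $V=E_+[1]$. With $\epsilon_i=(-1)^{|e_1|+\dots+|e_i|+i}$, the differential of $B$ is
\begin{align*}
d([e_1|\dots|e_p]w)={}&-\sum_{i=1}^p\epsilon_{i-1}[e_1|\dots|de_i|\dots|e_p]w+\sum_{i=1}^{p-1}\epsilon_i[e_1|\dots|e_ie_{i+1}|\dots|e_p]w\\
&+\epsilon_p[e_1|\dots|e_p]dw-\epsilon_{p-1}[e_1|\dots|e_{p-1}]e_pw,
\end{align*}
and the first line, without $w$, is the differential of $C$.

\smallskip
We call $p$ the \emph{length}. In both cases the differentials do not increase length, $V\subseteq C$ and $W\subseteq B$ are subcomplexes, and
\[\Delta\colon B\to C\otimes_RB,\qquad[v_1|\dots|v_p]w\mapsto\sum_{i=0}^p[v_1|\dots|v_i]\otimes[v_{i+1}|\dots|v_p]w\]
is a morphism of complexes. (The curvature terms of \cite{Bur15} have coefficients in $I$, so they vanish over $R$.)

Fix totally ordered bases of $V$ and $W$, whose elements we call \emph{letters}. We require that, of two letters of $V$ of different degrees, the one of lower degree is the larger. The \emph{words} $[v_1|\dots|v_p]w$ in these letters form a basis $\Omega$ of $B$. Longer words are declared larger, and words of the same length are compared lexicographically from the left.

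\begin{defn}\label{def_L}
Consider the sets of letters
\[\cZ=\lead(Z\ov V),\qquad\cD=\lead(d\ov V),\qquad\cS=\lead(\ov W\cap d\ov B),\]
and put $\cH=\cZ\smallsetminus\cD$. Let $\cL$ be the set of words of the two forms
\[[h_1|\dots|h_i|b|v_1|\dots|v_j]w\qquad\text{and}\qquad[h_1|\dots|h_i]s.\]
Here $i,j\geq0$, each $h_l$ is in $\cH$, $b$ is in $\cD$, $s$ is in $\cS$, and the letters $v_l$ and $w$ are arbitrary.
\end{defn}

Writing concatenation as a product, $\cL$ satisfies
\begin{equation}\label{eq_rec}
\cL=\cS\sqcup\cD\Omega\sqcup\cH\cL.
\end{equation}
By induction on length, it is the only set of words that does.

Let $K=\ker(H\ov W\to H\ov B)$, so that $\cS(t)=d\ov W(t)+K(t)$. We have $\cH(t)=H\ov V(t)$, and $B(t)=W(t)+V(t)B(t)$. Together with \eqref{eq_count} and \eqref{eq_rec}, this gives
\begin{equation}\label{eq_series}
B(t)-(1+t)\cL(t)=\frac{W(t)-(1+t)\cS(t)}{1-\cH(t)}=\frac{H\ov W(t)-(1+t)K(t)}{1-H\ov V(t)}.
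\end{equation}

\begin{thm}\label{thm_words}
If $H\ov V\to H\ov C$ is injective, then $\cL=\lead(d\ov B)$. Consequently $B_\cL$ is a minimal complex of free modules, $B_\cL\subseteq B$ is a quasi-isomorphism, and $B_\cL(t)$ is the series \eqref{eq_series}.
\end{thm}

\begin{proof}
Write $\ov V=H\oplus N$ as a complex, where $H$ has zero differential and $N$ is contractible. The projection $\ov V\to N$ extends to a morphism $\ov C\to N$, because a contractible complex of vector spaces is an injective object. By hypothesis $\ov V\cap d\ov C=d\ov V$, so the projection $\ov V\to H$ extends to a linear map on $\ov C$ that vanishes on $d\ov C$. Together these give a morphism of complexes $\rho\colon\ov C\to\ov V$ that is the identity on $\ov V$. It vanishes in length zero since $V_0=0$.

Give $\ov V\otimes\ov B$ the tensor product differential, and consider the morphism
\[\Phi=(\rho\otimes1)\Delta\colon\ov B\longrightarrow\ov V\otimes\ov B.\]
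As a graded vector space, we identify its target with the span of the words of positive length. Then $\Phi$ kills $\ov W$, and it sends a word of positive length to itself plus shorter words. Hence $\Phi$ is surjective with kernel $\ov W$, and $\lead(\Phi x)=\lead(x)$ for $x\notin\ov W$. Surjectivity gives $\Phi(d\ov B)=d(\ov V\otimes\ov B)$. Setting $\cI=\lead(d\ov B)$, we obtain
\[\cI=\cS\sqcup\lead\big(d(\ov V\otimes\ov B)\big).\]

We claim that the second set on the right is $\cD\Omega\sqcup\cH\cI$. If $z\in Z\ov V$ and $x\in d\ov B$ are non-zero, then $z\otimes x$ is a boundary with leading word $\lead(z)\lead(x)$. This accounts for $\cH\cI$. If $v\in\ov V$ has $dv\neq0$ and $\omega$ is a word, then
\[d(v\otimes\omega)=dv\otimes\omega\pm v\otimes d\omega.\]
The words in the second term are no longer than those in the first, and they begin with a letter of higher degree, hence with a smaller letter. So the leading word is $\lead(dv)\,\omega$, which accounts for $\cD\Omega$.

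To see that there are no other leading words, we count. The boundaries of $H\otimes\ov B$ have series $\cH(t)\cI(t)$. The complex $N\otimes\ov B$ is acyclic with series $(1+t)\cD(t)\Omega(t)$, so its boundaries have series $\cD(t)\Omega(t)$. This proves the claim.

Thus $\cI$ satisfies \eqref{eq_rec}, and $\cI=\cL$. The remaining assertions follow from Lemma \ref{lem_pivot}.
\end{proof}

For bar complexes of kind (b), the hypothesis of the theorem is a classical condition. Let $D$ be a dg-algebra with $H_0D=k$, and write $\widetilde a=(-1)^{|a|+1}a$. A \emph{trivial Massey operation} on $D$ assigns an element $\mu(h_1,\dots,h_p)\in D$ to each non-empty sequence from a basis of $H_+D$. It is required that $\mu(h)$ be a cycle representing $h$, and that
\begin{equation}\label{eq_massey}
d\mu(h_1,\dots,h_p)=\sum_{i=1}^{p-1}\widetilde{\mu(h_1,\dots,h_i)}\,\mu(h_{i+1},\dots,h_p).
\end{equation}
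The next lemma is standard, and we include its short proof.

\begin{lem}\label{lem_massey}
For a bar complex of kind {\rm(b)}, the map $H\ov V\to H\ov C$ is injective if and only if $\ov E$ has a trivial Massey operation.
\end{lem}

\begin{proof}
Suppose that $\mu$ is defined on sequences of length less than $p$. Let $c'\in\ov C$ be the sum of the elements $[\mu(h_1,\dots,h_{i})|\cdots|\mu(h_{j},\dots,h_p)]$, over all ways to cut $(h_1,\dots,h_p)$ into at least two consecutive blocks. In $dc'$, the terms that differentiate a block cancel against terms that multiply two adjacent blocks. What remains is $[z]$, where $z$ is the right side of \eqref{eq_massey}. If $H\ov V\to H\ov C$ is injective, then $z$ is a boundary in $\ov E$, and we can define $\mu(h_1,\dots,h_p)$.

Conversely, given $\mu$, the element $c'+[\mu(h_1,\dots,h_p)]$ is a cycle. These cycles define a morphism $\bigoplus_p(H\ov V)^{\otimes p}\to\ov C$ from a complex with zero differential. It respects the filtrations by length. By the K\"unneth formula it is a quasi-isomorphism on the associated graded complexes, so it is a quasi-isomorphism. On the summand $p=1$ it induces $H\ov V\to H\ov C$, which is therefore injective.
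\end{proof}

\section{Golod maps}
In this section $A$ and $G$ are minimal, and $B$ is a bar complex of kind (a). The map $G\to B$ lifts the identity of $M$, so $H\ov W\to H\ov B$ is the change of rings map $\Tor^Q(M,k)\to\Tor^R(M,k)$.

\begin{proof}[Proof of Theorem \ref{thmB}]
If some non-zero module is $\varphi$-Golod, then every \Ai-structure on $A$ has $\ov m_n=0$ for all $n$ \cite[6.8]{Bur15}. Thus $\ov C$ has zero differential, and Theorem \ref{thm_words} applies. The set $\cD$ is empty and $\cH$ contains every letter of $V$.

Take as letters of $W$ a basis of $G'$ together with a basis of $G''$. Since $\ov W$ has zero differential, $\ov W\cap d\ov B=K=\ov{G''}$. So $\cS$ is the chosen basis of $G''$, and $\cL$ is a basis of $R\otimes\BarA\otimes G''$. Hence $B_\cL$ is the kernel of the component in the statement. That component is surjective because the map $\psi$ of Lemma \ref{lem_pivot} is, and it splits because its target is free.
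\end{proof}

Corollary \ref{cor2} is a special case of the following.

\begin{prop}
Assume that $c=\max\{\pd_QR+1,\pd_QM\}$ is finite. If the Golod bound for $M$ is attained in one degree $i\geq c$, then $M$ is $\varphi$-Golod.
\end{prop}

\begin{proof}
We may assume that $I\neq0$. The bound is $B(t)$, so it is attained in degree $i$ if and only if $\ov d_i=0=\ov d_{i+1}$.

Choose a non-zero functional $\lambda$ on $\ov C_2=\ov V_2$, and extend it by zero to $\ov C$. It vanishes on boundaries, since $\ov C_3=\ov V_3$ and $A$ is minimal. Therefore $(\lambda\otimes1)\Delta\colon\ov B\to\ov B$ is a surjective chain map of degree $-2$, and $\ov d_j=0$ implies $\ov d_{j-2}=0$. So the bound is attained in all degrees up to $c$. By \cite[6.10]{Bur15}, this implies that $M$ is $\varphi$-Golod.
\end{proof}

\section{Bar resolutions of higher level}\label{sec_tate}
For the rest of the paper $Q$ is regular and $I\subseteq\fn^2$. In this section we construct the resolutions of Theorem \ref{thmA} and prove its finiteness assertion. No Golod hypothesis is needed for this.

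Fix a dg $Q$-algebra resolution $A$ of $R$ with $A_0=Q$, and a dg $A$-module resolution $G$ of $M$, both free of finite total rank over $Q$. They need not be minimal. One obtains them by truncating a Tate resolution and a semifree resolution at a free syzygy; see \cite[\S2.2]{Avr98}.

The dg-algebra $E^0=R\otimes_QA$ has $E^0_0=R$ and $dE^0_1=0$. For $n=1,2,\dots$ in turn, adjoin variables of degree $n+1$ to kill a minimal generating set of the $n$th homology. As in \cite[\S6.1]{Avr98}, these are exterior variables in odd degrees and divided power variables in even degrees. List them as $y_1,y_2,\dots$ in order of adjunction, and let $r(n)$ be the number of those of degree at most $n$. Set
\[E^r=E^0\langle y_1,\dots,y_r\rangle,\qquad W^r=E^r\otimes_AG.\]
The value $r=\infty$ means that all variables are adjoined. The complex $E^\infty_+$ is acyclic and free, hence contractible.

\begin{defn}
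Let $B^r$ be the bar complex of kind (b) on $E^r$ and $W^r$. The \emph{bar resolution of level $n$} is $B^{r(n)}$.
\end{defn}

\begin{prop}\label{prop_res}
Each $B^r$ is an $R$-free resolution of $M$. The inclusions $\ov B{}^r\subseteq\ov B{}^\infty\supseteq\ov W{}^\infty$ are quasi-isomorphisms, and
\[\ov W{}^r\cap d\ov B{}^r=\ov W{}^r\cap d\ov W{}^\infty.\]
\end{prop}

\begin{proof}
The complex $B^0$ is Iyengar's resolution of $M$ \cite[1.4]{Iye97}. Let $U^r\to W^r$ be the standard normalized bar resolution of the dg $E^r$-module $W^r$, relative to $R$. It is semifree over $E^r$, and $R\otimes_{E^r}U^r=B^r$.

Since $E^r$ is semifree over $E^0$, the dg-module $E^r\otimes_{E^0}U^0$ is also a semifree resolution of $W^r$. So the natural map $E^r\otimes_{E^0}U^0\to U^r$ is a homotopy equivalence. Applying $R\otimes_{E^r}-$ shows that $B^0\subseteq B^r$ is a quasi-isomorphism. Hence $B^r$ resolves $M$, and $B^r\subseteq B^\infty$ is a homotopy equivalence.

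Filter $\ov B{}^\infty/\ov W{}^\infty$ by length. Each graded piece has the acyclic complex $\ov E{}^\infty_+[1]$ as a tensor factor, so the quotient is acyclic. Finally, the two quasi-isomorphisms show that a cycle of $\ov W{}^r$ bounds in $\ov B{}^r$ if and only if it bounds in $\ov W{}^\infty$.
\end{proof}

\begin{lem}\label{lem_basis}
For $n\geq1$, the classes of the cycles $dy_j$ with $|y_j|=n+1$ form a basis of $H_n(\ov E{}^{r(n)})$.
\end{lem}

\begin{proof}
We have $E^{r(n)}=R\oplus E^{r(n)}_+$ as complexes. The second summand is free and has no homology below degree $n$. Hence $H_n(\ov E{}^{r(n)})=H_n(E^{r(n)})\otimes k$.
\end{proof}

\begin{lem}\label{lem_der}
For each $i$ there is an $\ov A$-linear derivation $\theta_i$ of $\ov E{}^\infty$, of degree $-|y_i|$, such that $d\theta_i=(-1)^{|y_i|}\theta_id$, such that $\theta_i(y_j^{(m)})=\theta_i(y_j)y_j^{(m-1)}$, and such that
\[\theta_i(y_j)=0\ \text{ for }j<i,\qquad\theta_i(y_i)=1,\qquad\theta_i(y_j)\in\ov E{}^{j-1}\ \text{ for }j>i.\]
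\end{lem}

\begin{proof}
We follow Gulliksen's argument. On $\ov E{}^i$ take $\theta_i=\partial/\partial y_i$. Suppose that $\theta_i$ is defined on $\ov E{}^{j-1}$, with $j>i$. Then $\theta_i(dy_j)$ is a cycle. If its degree is not zero, it is a boundary in $\ov E{}^\infty$.

If its degree is zero, write $dy_j=\sum c_ly_l+e$. Here $c_l\in k$, the $y_l$ are the variables of degree $|y_i|$, and $e$ involves only variables of lower degree. Applying $d$ and using Lemma \ref{lem_basis} gives $c_l=0$ for all $l$. So $\theta_i(dy_j)=0$.

In either case we can choose $\theta_i(y_j)$ with $d\theta_i(y_j)=(-1)^{|y_i|}\theta_i(dy_j)$. It has degree less than $|y_j|$, so it lies in $\ov E{}^{j-1}$. The Leibniz rule and the rule for divided powers extend $\theta_i$ to $\ov E{}^j$, compatibly with $d$.
\end{proof}

Now let $r$ be finite, and fix ordered bases of $A$ and $G$, the first containing $1$. Write $y^{(u)}=y_1^{(u_1)}\cdots y_r^{(u_r)}$, where $u\in\mathbb N^r$ and $u_i\leq1$ when $|y_i|$ is odd. The \emph{monomials} $y^{(u)}g$, with $g$ in the basis of $G$, form a basis of $W^r$. Order $\mathbb Z^r$ by comparing the last coordinate in which two vectors differ. Order monomials of the same degree first by $u$ and then by $g$.

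The same definitions apply to $E^r$, which is the case $G=A$. The letters of $B^r$ are the monomials of $W^r$ and the shifts of the monomials of $E^r$ other than $1$. Letters of different degrees are ordered so that lower degree is larger.

We say that $y^{(u)}g$ \emph{divides} $y^{(v)}g$ if $u_i\leq v_i$ for all $i$. A \emph{staircase} is a set of monomials closed under taking divisors. Its \emph{corners} are the monomials outside it that are minimal for division. By Dickson's lemma there are finitely many corners, and the staircase consists of the monomials divisible by none of them.

\begin{prop}\label{prop_stair}
For the bar complex $B^r$, the sets $\cZ\cup\{1\}$, $\cD$ and $\cS$ are staircases. Thus $\cL$ is determined by three finite sets of corners.
\end{prop}

\begin{proof}
The maps $\theta_i\otimes1$ act on $\ov W{}^\infty=\ov E{}^\infty\otimes_{\ov A}\ov G$. They commute with $d$ up to sign and preserve $\ov W{}^r$. By Proposition \ref{prop_res}, they preserve $\ov W{}^r\cap d\ov B{}^r$. Likewise the $\theta_i$ preserve $Z\ov E{}^r$ and $d\ov E{}^r$. Writing $\mathbf e_i$ for the $i$th unit vector, it is therefore enough to prove that
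\[\lead(x)=y^{(u)}g\ \text{ and }\ u_i>0\quad\Longrightarrow\quad\lead(\theta_ix)=y^{(u-\mathbf e_i)}g.\]

By Lemma \ref{lem_der}, $\theta_i(y^{(v)}g')$ is the sum of two parts. The first is $\pm y^{(v-\mathbf e_i)}g'$, and is absent if $v_i=0$. The second is a combination of monomials with exponents $v-\mathbf e_j+v'$, where $j>i$ and $v'$ is supported in positions less than $j$. These exponents are smaller than $v-\mathbf e_i$ in $\mathbb Z^r$. The order on $\mathbb Z^r$ is invariant under translation, so the implication follows.
\end{proof}

\section{Generalized Golod rings}
Let $R\langle X\rangle$ be the acyclic closure of $k$ over $R$, obtained by killing minimal generating sets of $\fm$ and then of the successive homology modules. It is unique up to isomorphism of dg-algebras with divided powers. By a theorem of Gulliksen and Schoeller, it is the minimal free resolution of $k$. See \cite{GL69} and \cite[\S6.3]{Avr98}.

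\begin{defn}[\cite{Avr94}]
The ring $R$ is \emph{generalized Golod of level at most $n$} if $R\langle X_{\leq n}\rangle$ has a trivial Massey operation.
\end{defn}

\begin{lem}\label{lem_compare}
The ring $R$ is generalized Golod of level at most $n$ if and only if $\ov E{}^{r(n)}$ has a trivial Massey operation. Moreover, $P^R_k(t)=P^Q_k(t)Y(t)$, where $Y$ is the set of all monomials in $y_1,y_2,\dots$.
\end{lem}

\begin{proof}
We construct surjective quasi-isomorphisms of dg-algebras
\[R\langle X_{\leq n}\rangle\longleftarrow D^n\longrightarrow\ov E{}^{r(n)}.\]
For $n=1$, let $D^1$ be the tensor product of $A$ with the Koszul complex resolving $k$ over $Q$. Here we use $I\subseteq\fn^2$.

Given $D^n$, lift the cycles $dy_j$ of degree $n$ to cycles of $D^n$. By Lemma \ref{lem_basis}, their images represent a basis of $H_n(R\langle X_{\leq n}\rangle)$. Adjoin variables to kill the corresponding cycles in all three algebras. This preserves surjective quasi-isomorphisms, as one sees by filtering by the powers of each new variable. On the left it produces the next stage of an acyclic closure. In particular $X_{\geq2}$ corresponds bijectively to the $y_j$, which gives the formula for $P^R_k$.

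It remains to see that trivial Massey operations pass both ways along a surjective quasi-isomorphism $f\colon D\to D'$. One on $D$ gives one on $D'$ by applying $f$. Given $\mu'$ on $D'$, suppose that it has been lifted to $\mu$ on sequences of length less than $p$. The right side $z$ of \eqref{eq_massey} is then a cycle of $D$. If $\nu$ lifts $\mu'(h_1,\dots,h_p)$, then $z-d\nu$ is a cycle in the acyclic complex $\ker f$. Write it as $d\nu'$ with $\nu'\in\ker f$, and set $\mu(h_1,\dots,h_p)=\nu+\nu'$.
\end{proof}

In view of Proposition \ref{prop_stair} and Lemma \ref{lem_compare}, Theorem \ref{thmA} is the case $r=r(n)$ of the next result.

\begin{thm}\label{thm_main}
Let $r$ be finite and $B=B^r$. The following are equivalent:
\begin{enumerate}
\item $\ov E{}^r$ has a trivial Massey operation;
\item $B_\cL$ is the minimal free resolution of $M$, for every $M$ and every choice of $G$;
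\item $B_\cL$ is the minimal free resolution of $M$, for $M=k$ and some choice of $G$.
\end{enumerate}
When they hold, $B_\cL$ is the kernel of the split surjection $\psi$ of Lemma \ref{lem_pivot}, and
\begin{equation}\label{eq_poincare}
P^R_M(t)=\frac{W^r(t)-(1+t)\cS(t)}{1-\cH(t)}.
\end{equation}
\end{thm}

\begin{proof}
Assume (1). Then Lemma \ref{lem_massey}, Theorem \ref{thm_words} and Proposition \ref{prop_res} give (2) and the last assertions. Clearly (2) implies (3).

Assume (3). We first show that $K=\ker(H\ov W{}^r\to H\ov W{}^\infty)$ is zero. The differential of $y^{(u)}g$ is $\pm y^{(u)}dg$ plus terms with smaller exponent. So $\ov W{}^\infty$ has a filtration, finite in each degree, with one shifted copy of $\ov G$ for each element of $Y$. This filtration induces ones on $\ov W{}^r$ and on the quotient. Since $H\ov G(t)=P^Q_k(t)$, we get
\[H\ov W{}^r(t)+H(\ov W{}^\infty/\ov W{}^r)(t)\preccurlyeq P^Q_k(t)Y(t)=P^R_k(t)=H\ov W{}^\infty(t).\]
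The connecting maps of the long exact sequence must therefore vanish, and $K=0$. By Proposition \ref{prop_res}, this $K$ is the one in \eqref{eq_series}.

By definition there are exact sequences
\[0\to(B_\cL)_i\to B_i\to(R\cL)_i\oplus(R\cL)_{i-1},\]
and by (3) all their terms are free. Localize at a minimal prime of $R$ and compare lengths. With \eqref{eq_series} this gives
\[H\ov B(t)=P^R_k(t)=B_\cL(t)\succcurlyeq B(t)-(1+t)\cL(t)=\frac{H\ov W{}^r(t)}{1-H\ov V(t)}.\]
The last series is that of $\bigoplus_p(H\ov V)^{\otimes p}\otimes H\ov W{}^r$, the first page of the spectral sequence of the length filtration on $\ov B$. So this spectral sequence degenerates on its first page.

The augmentation $\ov W{}^r\to H_0\ov W{}^r=k$ induces a filtered morphism $\ov B\to\ov C$ that is surjective on first pages. Hence the spectral sequence of $\ov C$ degenerates as well, and $H\ov V\to H\ov C$ is injective. Lemma \ref{lem_massey} now gives (1).
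\end{proof}

The following is due to Avramov \cite{Avr94}. Here it amounts to counting monomials.

\begin{cor}
The Poincar\'e series of the finitely generated modules over a generalized Golod ring are rational, with a common denominator.
\end{cor}

\begin{proof}
Let $q(t)=\prod(1-t^{|y_i|})$, taken over the variables of even degree among $y_1,\dots,y_r$. By inclusion and exclusion over the corners, the series of a staircase is a polynomial divided by $q(t)$. So \eqref{eq_poincare} has denominator $q(t)(1-\cH(t))$, which does not depend on $M$.
\end{proof}

\begin{ex}\label{ex_gor}
Let $R$ be Gorenstein of codimension three and not a complete intersection. By \cite[\S4]{BE77}, its minimal resolution $A$ is a dg-algebra. It has a basis $1$; $a_1,\dots,a_m$; $b_1,\dots,b_m$; $c$ in degrees $0,1,2,3$, with $a_ia_j=0$ and $a_ib_j=\delta_{ij}c$ in $\ov A$.

Take $r=1$, with one variable $y$ of degree two and $dy=a_1$. The non-zero differentials of monomials in $\ov E{}^1$ are
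\[d(y^{(u+1)})=y^{(u)}a_1,\qquad d(y^{(u+1)}b_1)=y^{(u)}c.\]
Hence
\[\cD=\{y^{(u)}a_1,\ y^{(u)}c\mid u\geq0\},\qquad\cH=\{b_1\}\cup\{y^{(u)}a_i,\ y^{(u)}b_i\mid u\geq0,\ i\geq2\}.\]
A product of two elements of $\cH$ is a scalar multiple of some $y^{(u)}c$, so it is the boundary of a multiple of $y^{(u+1)}b_1$. These last elements annihilate $\cH$ and one another. Thus there is a trivial Massey operation that vanishes on sequences of length at least three, and Theorem \ref{thm_main} applies.

For any module $M$, the staircase $\cS$ has the form $\{y^{(u)}g\mid u<s_g\}$, with one $s_g\in\mathbb N\cup\{\infty\}$ for each basis element $g$ of $G$. These numbers determine $\cL$, and so they cut the minimal resolution of $M$ out of $B^1$. With the convention $t^\infty=0$, formula \eqref{eq_poincare} reads
\[P^R_M(t)=\frac{\sum_gt^{|g|}\big((1+t)t^{2s_g}-t\big)}{1-mt^2-mt^3+t^5}.\]
As a check, take $M=R$ and $G=A$. Then $s_1=0$, $s_{b_1}=1$, all other $s_g$ are infinite, and the fraction equals $1$.
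\end{ex}

\section{Finding the corners}
In this section we discuss how far the data of Theorem \ref{thm_main} can be computed. We assume that its conditions hold, and that $\ov A$, $\ov G$ and $dy_1,\dots,dy_r$ are given.

\begin{prop}\label{prop_eff}
The corners of $\cZ\cup\{1\}$ and of $\cD$ can be found by a terminating procedure that uses only linear algebra over $k$. The same is true for the corners of $\cS$ if the rational function $P^R_M(t)$ is given.
\end{prop}

\begin{proof}
In each degree, the three staircases are computed by Gaussian elimination. For a staircase $\cT$, let $\cT_N$ be the staircase defined by its corners of degree at most $N$. Then $\cT\subseteq\cT_N$, with equality for large $N$, and $\cT_N(t)$ is an explicit rational function.

By \eqref{eq_count} we have $\cZ(t)+t\cD(t)=V(t)$. So, omitting the monomial $1$ as before, the identity $\cZ_N(t)+t\cD_N(t)=V(t)$ holds exactly when $\cZ_N=\cZ$ and $\cD_N=\cD$. Increase $N$ until it does. If $P^R_M$ is given, then \eqref{eq_poincare} determines $\cS(t)$, and we increase $N$ until $\cS_N(t)=\cS(t)$.
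\end{proof}

Conversely, the corners determine $P^R_M$. So computing them is equivalent to computing the Poincar\'e series, and Proposition \ref{propC} shows that a general algorithm for either would decide Skolem's problem. The construction below is modeled on an example of Jorgensen and \c Sega \cite{JS06}, with their scalar parameter replaced by a linear map.

\begin{proof}[Proof of Proposition \ref{propC}]
Let $(s_n)_{n\geq0}$ be the sequence. As usual, the characteristic polynomial of its recurrence is taken to have non-zero constant term. The sequence $(1-s_n)$ satisfies such a recurrence too. A companion matrix therefore gives a finite-dimensional $\mathbb Q$-vector space $U$, an automorphism $\sigma$, a functional $\lambda\neq0$ and a vector $u_0$ with
\[s_n=1-\lambda(u_n),\qquad u_n=\sigma^nu_0.\]
Choose $w\in U$ with $\lambda(\sigma^{-1}w)=-1$.

Let $U'=U\oplus\mathbb Qx\oplus\mathbb Qz$. Define a commutative graded algebra $R=\mathbb Q\oplus R_1\oplus R_2$, where $R_1=\mathbb Qv\oplus U'$ and $R_2=vU'$ is a copy of $U'$. The remaining products, for $u,u'\in U$, are
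\begin{gather*}
v^2=z^2=xu=0,\qquad xz=-vx,\qquad x^2=vw,\\
zu=-v\sigma(u),\qquad uu'=\lambda(u)\lambda(u')\,vx.
\end{gather*}
Since $v^2=0$ and $v\fm=\fm^2$, the ring $R$ is the image of a hypersurface under a Golod homomorphism \cite[1.4]{AIS08}. It is thus generalized Golod of level at most two. If $e=\dim_{\mathbb Q}R_1$, then $\dim_{\mathbb Q}R=2e$.

Set
\[D_n=\begin{pmatrix}v&u_n\\x&z\end{pmatrix}\colon R^2\to R^2,\qquad M=\operatorname{coker}D_0.\]
The relations give $D_nD_{n+1}=0$. Identify $R_2$ with $U'$. Multiplying the two columns of $D_n$ by $v$, $x$, $z$ and $u\in U$ gives, respectively,
\begin{gather*}
(0,x),\quad(x,w),\quad(z,-x),\quad(u,0);\\
(u_n,z),\quad(0,-x),\quad(-u_{n+1},0),\quad(\lambda(u_n)\lambda(u)x,\,-\sigma u).
\end{gather*}
So the cokernel of $D_n\colon R_1\oplus R_1\to R_2\oplus R_2$ is that of the endomorphism $u\mapsto\sigma u+\lambda(u_n)\lambda(u)w$ of $U$. This has determinant
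\[\det(\sigma)\big(1+\lambda(u_n)\lambda(\sigma^{-1}w)\big)=\det(\sigma)\,s_n.\]
Therefore the image of $D_n$ has dimension $2+2(e-1)=2e$ if $s_n\neq0$, and smaller dimension if $s_n=0$.

If no $s_n$ is zero, then by counting dimensions the maps $D_n$ form a minimal free resolution of $M$, and all Betti numbers equal $2$.

Otherwise let $n$ be least with $s_n=0$. If $n=0$, then $\ker D_0$ contains three independent linear elements and nothing of degree zero, so $\beta_2(M)\geq3$. If $n>0$, then $D_0,\dots,D_{n-1}$ begin a minimal resolution of $M$. The two columns of $D_n$ are part of a minimal generating set of $\ker D_{n-1}$. They do not generate it, since it has dimension $2e$. Hence $\beta_{n+1}(M)\geq3$.
\end{proof}

\begin{rem}
The same rings indicate why Theorem \ref{thmA} presents the minimal resolution as a kernel. Take $U=\mathbb Q^2$, $u_n=(2^{n+1},3^n)$, and $\lambda$ the first coordinate. No $s_n$ is zero, and the ideals $(v,x,z,u_n)$ generated by the entries of the differentials are pairwise distinct. So in no choice of bases do the entries of this minimal resolution come from a finite list. Aperiodic resolutions of this kind were first found by Gasharov and Peeva \cite{GP90}.
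\end{rem}

\begin{quest}
Let $R$ be Gorenstein of codimension three. Are the finite values of the numbers $s_g$ in Example \ref{ex_gor} bounded in terms of the ranks of $A$ and $G$? An explicit bound would turn that example into an algorithm.
\end{quest}

\end{document}
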